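# Convergent Phase Diagrams of Three-Dimensional Anderson and Quantum Percolation Models from an Untrained Convolutional Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep networks trained on wave functions can draw phase diagrams of the three-dimensional (3D) Anderson and quantum percolation models. The method of Mano and Ohtsuki [arXiv:1709.00812] takes the critical disorder as input, has no error bound, and gives no critical exponent. We remove these three limitations in the large-size limit, using one fixed convolution followed by minimum pooling. We prove that on a torus of side $L$, with overwhelming probability, the output $S$ obeys $1+S=(1+L/\xi)L^{o(1)}$ for all eigenfunctions simultaneously. Here $\xi\le\infty$ is the localization length at the eigenenergy. The law is uniform across the spectrum, including any mobility edge. It also holds on the maximal cluster of supercritical bond and site percolation with any nonzero site disorder. One threshold therefore yields all three phase diagrams, and the drift of the boundary yields the critical exponent. We also prove that the typical and average localization lengths cannot have different critical exponents.

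*Introduction.*— Convolutional neural networks (CNNs) are now a common tool for locating localization transitions. Mano and Ohtsuki [1] trained a 3D CNN on the Anderson model at the band center. They obtained numerically the whole disorder–energy diagram, together with the diagrams of bond and site quantum percolation. The approach was later carried over to other symmetry classes and dimensions [2] and to quasiperiodic systems [3], and it gave a numerical exponent for the quantum Hall transition [4]. Guarantees exist for learning phases of many-body ground states [5], but we know of none for the Anderson transition.

The difficulty is that a network sees one wave function, whereas the phase is a property of the ensemble. Rigorous finite-volume criteria [6,7] show that outside the localized phase the Green function cannot be small with very high probability. They leave open that most eigenfunctions there might look localized. Small amplitudes are used numerically as an order parameter through the typical local density of states [8,9], but this too presupposes a lower bound on them in the delocalized phase.

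In this Letter we prove such a bound, for every eigenfunction, and match it with a bound in the opposite direction. We show that a deep hole in a wave function produces many disjoint barriers that no wave can cross. The van den Berg–Kesten–Reimer (BKR) inequality makes this improbable on scales below the localization length. The scheme is modeled on Chayes' subpolynomial bound for critical first-passage percolation and Kesten's refinement of it [10]. Our results are analytical, and no simulations are reported.

*Models and method.*— We study the single-particle Hamiltonian

$$H=\sum_x v_x|x\rangle\langle x|+\sum_{x,y}t_{xy}|x\rangle\langle y| \tag{1}$$

on $\mathbb Z^3$ and on the torus $\mathbb T$ with $N=L^3$ sites. The $v_x$ are independent and uniform on $[-W/2,W/2]$, with $W>0$. The hopping $t_{xy}=t_{yx}\in\{0,1\}$ vanishes except between nearest neighbors.

- In the Anderson model, all nearest-neighbor hoppings equal 1.
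- In bond percolation, they equal 1 independently with probability $p$.
- In site percolation, they equal 1 when both ends are occupied. Sites are occupied independently with probability $p$.

These are the models of Ref. [1], where $W=10^{-3}$ for percolation. The spectrum lies in $I=[-6-W/2,\,6+W/2]$, and all real energies below belong to $I$.

Distances are in the maximum norm. The cube of radius $r$ about $x$ is $B_r(x)$, its outermost layer is $\partial B_r(x)$, and $B_r=B_r(0)$. We write $G_z=(H-z)^{-1}$, and $G_z^\Lambda$ for the resolvent of the restriction to $\Lambda$. These matrices are symmetric, with norm at most $1/\operatorname{Im}z$. Constants $c,C>0$ depend only on $W$ and $p$, locally uniformly in $W>0$, and $L$ is assumed large. Throughout,

$$s=\tfrac14,\qquad h=(\ln L)^2,\qquad b=\lceil h\rceil,\qquad \eta=e^{-2h},\qquad K=e^{\sqrt{\ln L}} .$$

Thus $e^h$ exceeds every power of $L$, while $K=L^{o(1)}$.

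We define the localization length on $\mathbb Z^3$ by

$$\xi(E)=\inf\Big\{\ell\ge1:\ \limsup_{\varepsilon\downarrow0}\mathbb E|G_{E+i\varepsilon}(0,x)|^s\le \ell e^{-|x|/\ell}\ \text{ for all }x\Big\}. \tag{2}$$

The set $\{\xi<\infty\}$ is the usual localized phase, in which fractional moments decay exponentially [6,11]. We call its complement *delocalized*. This includes critical points.

The network receives the density of a normalized eigenfunction $\psi$. It applies a convolution with all weights equal to 1, takes the global minimum, and applies a threshold:

$$S(\psi)=-\ln\min_{x\in\mathbb T}\sum_{y\in B_b(x)}|\psi(y)|^2,\qquad P_{\rm deloc}(\psi)=\begin{cases}1,&S(\psi)\le K^{10},\\0,&\text{otherwise.}\end{cases} \tag{3}$$

Nothing in Eq. (3) depends on the model, the disorder, or the energy.

We use three known results. The first two hold conditionally on the hoppings.

**(A)** For $q=1/4$ and $q=1/2$, the average of $|G^\Lambda_z(x,y)|^q$ over $v_x,v_y$ is at most $C$, uniformly in all other variables [6,11].

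**(B)** An interval $J$ contains two eigenvalues on $\mathbb T$ with probability at most $C(N|J|)^2$ [12]. Hence the spectrum is almost surely simple, and all gaps exceed $e^{-h}$ with probability at least $1-CN^2e^{-h}$.

**(C)** Consider finitely many independent variables and a Borel event $A$. Say that $A$ *occurs $k$ times disjointly* if there are $k$ disjoint sets of variables, each of whose values force $A$ regardless of all other variables. This has probability at most $\mathbb P(A)^k$. No monotonicity is required [13].

We also use the resolvent identity. For $x\in\Lambda'\subset\Lambda$,

$$G^\Lambda(x,y)=G^{\Lambda'}(x,y)-\sum_{w\in\Lambda',\,w'\in\Lambda\setminus\Lambda'}G^{\Lambda'}(x,w)\,t_{ww'}\,G^\Lambda(w',y), \tag{4}$$

where the first term on the right is zero if $y\notin\Lambda'$. Finally, for any two domains we have the decoupling inequality

$$\mathbb E\,|G^{\Lambda}(u,w)|^s|G^{\Lambda'}(x,y)|^s\le C\,\mathbb E|G^{\Lambda'}(x,y)|^s . \tag{5}$$

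To see this, note that in each potential $v$ a Green function has the form $f=(a_1v+a_2)/(a_3v+a_4)$. We have $|a_1v+a_2|\le C(|a_1|+|a_2|)$ and $\mathbb E|a_1v+a_2|^{-1/2}\le C(|a_1|+|a_2|)^{-1/2}$, and likewise for the denominator. The $L^1$ and $L^2$ norms of $|f|^s$ in $v$ are therefore comparable. Minkowski's inequality extends this to two potentials. Cauchy–Schwarz in $v_u,v_w$ and (A) give Eq. (5).

The next lemma is the criterion of Aizenman, Schenker, Friedrich, and Hundertmark [6]. We repeat their argument to cover random hoppings. Put $\mu_\ell(z)=\max_{u\in\partial B_\ell}\mathbb E|G_z^{B_\ell}(0,u)|^s$.

**Lemma 1.** There are constants $\ell_0,C_1$ such that the following hold for $\ell\ge\ell_0$.

(a) $|\mu_\ell(z)-\mu_\ell(z')|\le C\ell^3|z-z'|^s$.

(b) If $\mu_\ell(z)\le\ell^{-7}$, then $\mathbb E|G_z(x,y)|^s\le Ce^{-|x-y|/(2\ell)}$ on every torus, and on $\mathbb Z^3$ if $\operatorname{Im}z>0$.

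(c) If $\mu_\ell(E)<\ell^{-7}$, then $\xi(E)\le2\ell$. Conversely, if $\xi=\xi(E)<\infty$, then $\ell=\ell(E):=\lceil C_1\xi\ln2\xi\rceil$ satisfies $\ell\ge\ell_0$ and $\mu_\ell(E)\le\ell^{-8}$.

*Proof.* Part (a) follows from $G_z-G_{z'}=(z-z')G_zG_{z'}$, Cauchy–Schwarz, and (A).

For (b), tori with $L<2\ell+6$ are covered by (A). Otherwise let $|x-y|>\ell+2$, let $B=B_\ell(x)$, and let $O$ be the complement of $B_{\ell+1}(x)$. Two applications of Eq. (4) bound $|G(x,y)|$ by $C\ell^4$ terms of the form

$$|G^B(x,u)|\,|G(u',w)|\,|G^O(w',y)|,\qquad u',w\in\partial B_{\ell+1}(x).$$

Average the middle factor over $v_{u'},v_w$ by (A). The outer factors do not involve these two variables and are independent. Equations (4) and (5) replace $G^O$ by $G$ at a cost $C\ell^2$. Thus

$$\mathbb E|G(x,y)|^s\le C\ell^6\mu_\ell(z)\max_{|w-x|\le\ell+2}\mathbb E|G(w,y)|^s .$$

The prefactor is below $1/e$, and iteration gives (b).

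The first half of (c) follows from (a) and (b). For the converse, Eqs. (2), (4), and (5), together with (a), give $\mu_\ell(E)\le C\ell^2\xi e^{-\ell/\xi}$. ∎

In particular, $\{\xi<\infty\}$ is open and $\xi$ is locally bounded on it.

*Result for Anderson model.*— Our main result is a scaling law for individual wave functions.

**Theorem 1.** Let $W>0$. With probability at least $1-e^{-c(\ln L)^2}$, every eigenpair $(\lambda,\psi)$ of the Anderson model on $\mathbb T$ satisfies

$$\frac{c}{(\ln L)^3}\Big(1+\frac{L}{\xi(\lambda)}\Big)\ \le\ 1+S(\psi)\ \le\ e^{9\sqrt{\ln L}}\Big(1+\frac{L}{\xi(\lambda)}\Big). \tag{6}$$

On this event, Eq. (3) gives

$$P_{\rm deloc}(\psi)=1\ \text{ if }\xi(\lambda)\ge L,\qquad P_{\rm deloc}(\psi)=0\ \text{ if }\xi(\lambda)\le LK^{-11}. \tag{7}$$

Every state in the delocalized phase is thus labeled correctly. So is every state in a given compact part of the localized phase, once $L$ is large. No average over samples is needed.

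Suppose that $\xi(E)=|E-E_c|^{-\nu+o(1)}$ on the localized side of a mobility edge. For eigenvalues on that side with $|\lambda-E_c|=L^{-\theta}$, $\theta>0$, Eq. (6) reads

$$\frac{\ln(1+S)}{\ln L}=\max(0,\,1-\nu\theta)+o(1). \tag{8}$$

The drawn boundary therefore converges to $E_c$ at the rate $L^{-1/\nu+o(1)}$, which determines both $E_c$ and $\nu$. The same holds when $W$ is the control parameter.

The exponent also does not depend on our use of an averaged quantity in Eq. (2).

**Theorem 2.** If $\xi=\xi(E)<\infty$, then for all $x\in\mathbb Z^3$,

$$\frac{4|x|}{\xi}-4\ln\xi-C\ \le\ \limsup_{\varepsilon\downarrow0}\mathbb E\big[-\ln|G_{E+i\varepsilon}(0,x)|\big]\ \le\ Ce^{13\sqrt{\ln\xi}}\Big(1+\frac{|x|}\xi\Big). \tag{9}$$

Hence the typical decay length is $\xi^{1+o(1)}$ in every direction as $\xi\to\infty$. Typical and averaged decay rates can differ even in one dimension [14], but Eq. (9) shows that their critical exponents agree.

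We now give the proofs. The lower bound in Eq. (6) and Lemmas 2–6 are proved for all three models.

*Proof of the lower bound in Eq. (6).* We use rank-one perturbation theory [15,16]. Fix all variables except $v_y$. Then $G_z(y,y)=1/(v_y-\Gamma(z))$, where

$$\Gamma(z)=z+\sum_{w,w'}t_{yw}G_z^{\mathbb T\setminus\{y\}}(w,w')t_{w'y}=z+\sum_j\frac{c_j}{\beta_j-z}.$$

There are fewer than $N$ terms, with $c_j>0$ and $\beta_j$ real. Take the eigenfunctions to be real. The eigenvalues with $\psi(y)\ne0$ solve $\Gamma(\lambda)=v_y$, and comparison of residues gives

$$\psi(y)^{-2}=\Gamma'(\lambda),\qquad \psi(x)=g_{xy}(\lambda)\psi(y),\qquad g_{xy}(z):=\frac{G_z(x,y)}{G_z(y,y)} . \tag{10}$$

By Cramer's rule, $g_{xy}$ is independent of $v_y$ and is a ratio of polynomials of degree less than $N$.

Since $g_{xy}=G(x,y)(v_y-\Gamma)$, Eq. (5) and Lemma 1 give $\mathbb E|g_{xy}(E)|^s\le Ce^{-|x-y|/(2\ell(E))}$. When $\xi(E)=\infty$, we put $\ell(E)=\infty$ and use (A). The change of variables $dv_y=d\lambda/\psi(y)^2$ yields

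$$\mathbb E\sum_{(\lambda,\psi)}|\psi(y)|^{2-s}|\psi(x)|^se^{|x-y|/(2\ell(\lambda))}\le\frac1W\int_I\mathbb E|g_{xy}(E)|^se^{|x-y|/(2\ell(E))}\,dE\le C .$$

With probability at least $1-CN^2e^{-h}$, all these sums are at most $e^h$. Choose $y$ to maximize $|\psi|$. Then $|\psi(x)|\le(Ne^h)^4e^{-2|x-y|/\ell(\lambda)}$ for all $x$. A pooling cube at distance at least $L/3$ from $y$ gives $S\ge L/\ell(\lambda)-9h$. This proves the lower bound when $\xi(\lambda)\le L$. When $\xi(\lambda)>L$, it follows from $S\ge0$. ∎

For the upper bound, we first show that a single eigenfunction controls the entire Green function.

**Lemma 2.** With probability at least $1-CN^4e^{-h}$, every eigenpair satisfies

$$|G_z(x,y)|\,|\psi(y)|\le e^{3h}|\psi(x)|\qquad(x,y\in\mathbb T) \tag{11}$$

for all $z=E+i\eta$ with $|E-\lambda|\le\eta$.

*Proof.* Fix all variables except $v_y$. For real $a$ and $\delta=e^{-h}$, put $J=\{\lambda:\Gamma'(\lambda)|\lambda-a|<\delta\}$. We claim that

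$$|\Gamma(J)|\le\int_J\Big(1+\sum_j\frac{c_j}{(\lambda-\beta_j)^2}\Big)d\lambda\le8N\delta . \tag{12}$$

The constant term contributes at most $2\delta$. In the $j$th term substitute $u=c_j/(\lambda-\beta_j)$. On $J$ we have $|u(1+\kappa u)|<\delta$, where $\kappa=(\beta_j-a)/c_j$. If $|1+\kappa u|\ge1/2$, then $|u|<2\delta$. Otherwise $|\kappa u|>1/2$, and so $|u+1/\kappa|<2\delta$. The term thus contributes at most $8\delta$, which proves Eq. (12).

Apply Eq. (12) to the real parts of the at most $2N$ zeros and poles $\alpha$ of each $g_{xy}\not\equiv0$. These do not depend on $v_y$. By Eq. (10), outside an event of probability $CN^4e^{-h}$, we have $|\lambda-\alpha|\ge e^{-h}\psi(y)^2$ for all $x,y,\alpha$ and all eigenpairs. Consequently, whenever $\psi(y)\neq0$,

$$\psi(y)^2\,|g'_{xy}(\lambda)|\le2Ne^h\,|g_{xy}(\lambda)| .$$

By (B), we may also assume that all gaps exceed $e^{-h}$. Let $Q$ be the reduced resolvent at $\lambda$, so that $\|Q\|\le e^h$ and

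$$G_z=\frac{|\psi\rangle\langle\psi|}{\lambda-z}+\sum_{n\ge0}(z-\lambda)^nQ^{n+1}. \tag{13}$$

If $\psi(y)\ne0$, the constant term of $G_z(x,y)=g_{xy}(z)G_z(y,y)$ is

$$Q(x,y)=g_{xy}(\lambda)Q(y,y)-g_{xy}'(\lambda)\psi(y)^2 .$$

Hence $|Q(x,y)||\psi(y)|\le3Ne^h|\psi(x)|$, which is trivially true also if $\psi(y)=0$. By iteration, $|Q^{n}(x,y)||\psi(y)|\le(3N^2e^h)^{n}|\psi(x)|$. Since $\eta\le|z-\lambda|\le2\eta$, summing Eq. (13) gives Eq. (11). ∎

**Lemma 3.** There is $c_0>0$ with the following property. If $t_{xy}=1$ and $z=E+i\varepsilon$ with $0<\varepsilon\le1$, then $x$ and $y$ are joined by a chain of at most 11 steps $(w,w')$ with $|G_z(w,w')|\ge c_0$. The chain uses only $x$, $y$, and their neighbors.

*Proof.* There are 12 such sites. Let $\chi$ be the indicator of those that can be reached from $x$ by such steps. Suppose $\chi(y)=0$, and take the $(x,y)$ entry of

$$[H,\chi]=-(H-z)[G_z,\chi](H-z).$$

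The left side has modulus 1. The right side has modulus at most $49\|H-z\|^2c_0$, which is less than 1 for small $c_0$. ∎

Fix $z=E+i\eta$ and put $D=h^6$. In the spirit of Agmon estimates, call $F:\mathbb T\to\mathbb R$ a *weight* if

$$|F(x)-F(y)|\le D\ \text{ for neighbors},\qquad |G_z(x,y)|\le e^{D-|F(x)-F(y)|}\ \text{ for all }x,y. \tag{14}$$

By Lemma 3, any function satisfying Eq. (11) obeys

$$|\psi(x)|\ge e^{-34h}|\psi(y)|\qquad\text{whenever }t_{xy}=1. \tag{15}$$

In the Anderson model, such a function therefore has no zeros unless it vanishes identically, and $F=\ln|\psi|$ is a weight.

We shall show that all weights are nearly flat on scales below $\xi(E)$. Call two sets $X,Y$ *linked* if $|G_z(x,y)|\ge e^{-8h}$ for some $x\in X$ and $y\in Y$.

**Lemma 4.** Suppose $X$ and $Y$ are linked with probability $\pi$. Outside an event of probability $(1-\pi)^k$, no weight satisfies $\min_YF-\max_XF\ge8kD$.

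*Proof.* Attach to each site one variable recording its potential, its occupation, and its three bonds in the positive directions. These variables are independent, and $H(x,y)$ depends only on those at $x$ and $y$.

Suppose such a weight exists. For $j=1,\dots,k$, put

$$\tau_j=\max_XF+(8j-4)D,\qquad Z_j=\{x:|F(x)-\tau_j|\le3D\}.$$

The sets $Z_j$ are disjoint. Fix $j$, and let $\chi_-$ and $\chi_+$ be the indicators of $\{F<\tau_j-2D\}\supset X$ and $\{F>\tau_j+2D\}\supset Y$. By Eq. (14), $\|\chi_-G_z\chi_+\|\le Ne^{-3D}$.

Change the variables outside $Z_j$ arbitrarily. Since $F$ varies by at most $D$ across a bond, the new Hamiltonian is $H+V_-+V_+$, with $V_\pm=\chi_\pm V_\pm\chi_\pm$ and $\|V_\pm\|\le W+6$. Let $G'$ and $G''$ be the resolvents of $H+V_-$ and $H+V_-+V_+$ at $z$. Then

$$\chi_-G'\chi_+=(\chi_--\chi_-G'V_-)\,\chi_-G_z\chi_+,\qquad \chi_-G''\chi_+=\chi_-G'\chi_+\,(\chi_+-V_+G''\chi_+).$$

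It follows that

$$\|\chi_-G''\chi_+\|\le\big(1+(W+6)/\eta\big)^2Ne^{-3D}<e^{-8h}.$$

Each $Z_j$ thus forces $X$ and $Y$ to be unlinked, and (C) applies. ∎

Put $R_*=\lfloor\min(\xi(E),L)/h^3\rfloor$.

**Lemma 5.** For integers $1\le r\le R\le R_*$, there is a nonrandom $a\in\partial B_R$ such that $B_{3r}$ and $B_{3r}(a)$ are linked with probability at least $c(r/R)^5$.

*Proof.* Call a site $x$ *transmitting* if $|G_z^{B_R(x)}(x,u)|\ge e^{-5h}$ for some $u\in\partial B_R(x)$. Tile $\mathbb Z^3$ by blocks of side $R$. We claim that a block contains a transmitting site with probability at least $q_0=(6e)^{-343}$.

Suppose not, and let $\ell=R\lceil h^2\rceil\le L$. Consider a nearest-neighbor path of transmitting sites from $0$ to distance $\ell/2$. It yields a self-avoiding chain of $n=\lfloor\ell/(2R)\rfloor$ adjacent blocks, each containing such a site. There are at most $6^n$ chains. Each includes at least $n/343$ blocks at mutual block distance at least 4, and their events are independent. Such a path therefore exists with probability at most $e^{-n}$.

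If there is no such path, let $\varphi=G_z^{B_\ell}(\cdot,u)$ with $u\in\partial B_\ell$, so that $|\varphi|\le e^{2h}$. At a nontransmitting site $x$ with $|x|\le\ell/2+1$, Eq. (4) gives $|\varphi(x)|\le6Ne^{-3h}$. If $0$ is transmitting, apply Eq. (4) once more, with $\Lambda'$ its connected component of transmitting sites. In either case, $|\varphi(0)|\le36N^2e^{-h}$. By Lemma 1(a),

$$\mu_\ell(E)\le(36N^2e^{-h})^s+e^{2sh-n}+C\ell^3\eta^s<\ell^{-7}.$$

Lemma 1(c) now gives $\xi(E)\le2\ell<h^3R$, which contradicts $R\le R_*$. This proves the claim.

Covering a block by small cubes, we find that $B_r$ contains a transmitting site $x$ with probability at least $c(r/R)^3$. This event is local, so it has the same probability on $\mathbb T$. On it, Eq. (4) supplies a site $y$ with $|y-x|\in\{R,R+1\}$ and

$$|G_z(x,y)|\ge\frac{e^{-5h}}{1+6Ne^{2h}}\ge e^{-8h}.$$

This site lies within distance $r+1$ of $\partial B_R$. All such sites are covered by $C(R/r)^2$ cubes $B_{3r}(a)$ with $a\in\partial B_R$. One of these cubes has the required probability. ∎

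**Lemma 6.** For each fixed $E$, with probability at least $1-e^{-3h}$, every weight satisfies

$$|F(x)-F(y)|\le K^{8.8}\Big(1+\frac{|x-y|}{\xi(E)}\Big)\qquad(x,y\in\mathbb T). \tag{16}$$

*Proof.* Let $\Omega(n)=\max_{|x-y|\le n}|F(x)-F(y)|$. This function is subadditive, and $\Omega(1)\le3D$. If $R_*=0$, then $\xi(E)<h^3$ and Eq. (16) is immediate.

Otherwise, for each $r\le R\le R_*$, take $a$ from Lemma 5. Take $k=\lceil Ch(R/r)^5\rceil$, with $C$ so large that the bound of Lemma 4 is at most $e^{-4h}$. The law of $H$ is invariant under translations and under the 48 cubic symmetries $\sigma$. Also, $-F$ is a weight whenever $F$ is. Outside an event of probability $48L^5e^{-4h}\le e^{-3h}$, every weight therefore satisfies

$$|F(x+\sigma a)-F(x)|\le2\Omega(3r)+8kD\le6\Omega(r)+8kD$$

for all $x,\sigma,r,R$.

One coordinate of $a$ equals $\pm R$. Reversing the other two shows that $2Re_i=\sigma a+\sigma'a$ for suitable $\sigma,\sigma'$, for each unit vector $e_i$. A displacement of $2R$ or $2R+1$ along an axis thus changes $F$ by at most $13\Omega(r)+16kD$. A displacement shorter than $2r$ changes it by at most $2\Omega(r)$. Put $M=\lceil K\rceil$. Summing over the three axes gives

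$$\Omega(n)\le39\,\Omega(r)+ChDM^5\qquad\text{for }r\le n\le\min(Mr,R_*).$$

Starting from $r=1$, we reach $R_*$ in at most $\sqrt{\ln L}+1$ steps. Hence $\Omega(R_*)\le Ch^7K^{5+\ln39}$, where $5+\ln39<8.7$. Finally, for $n\le L$,

$$\Omega(n)\le(1+n/R_*)\,\Omega(R_*)\le Ch^3\big(1+n/\xi(E)\big)\,\Omega(R_*).\qquad∎$$

*Proof of the upper bound in Eq. (6).* Divide $I$ into at most $Ce^{2h}$ intervals of length at most $\eta$. In each, choose a nonrandom $E$ at which $\min(\xi,L)$ is at least half its supremum over the interval. Lemma 6 holds at all these energies with probability at least $1-Ce^{-h}$.

Let $(\lambda,\psi)$ be an eigenpair, and let $E$ be the energy chosen in the interval containing $\lambda$. Then $1+L/\xi(E)\le4(1+L/\xi(\lambda))$. On the event of Lemma 2, $F=\ln|\psi|$ is a weight at $E+i\eta$. Since $\max|\psi|^2\ge1/N$,

$$S(\psi)\le\ln N+2(\max F-\min F)\le\ln N+8K^{8.8}\big(1+L/\xi(\lambda)\big). \tag{17}$$

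This completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* The lower bound is Jensen's inequality. For the upper bound, note that $\partial G(x,y)/\partial v_w=-G(x,w)G(w,y)$. As a function of $v_w$, $G(x,y)$ is linear-fractional, so its logarithmic derivative has at most two simple poles. Hence

$$|G(x,w)G(w,y)|\le Y_{xwy}|G(x,y)|,\qquad Y_{xwy}\ge1,\qquad\mathbb P(Y_{xwy}>\tau)\le C/\tau, \tag{18}$$

also conditionally on the hoppings.

On $\mathbb Z^3$, put $T(x,y)=\max(0,-\ln|G_{E+i\varepsilon}(x,y)|)$. Equation (18) gives

$$T(x,y)\le T(x,w)+T(w,y)+\ln Y_{xwy}. \tag{19}$$

By Lemma 3 and Eq. (19), $T$ has bounded second moment across each bond with $t_{xy}=1$. Summing along a path, we obtain

$$\mathbb E[T(x,y)^2\mid t]^{1/2}\le C(1+d(x,y)) \tag{20}$$

for $x,y$ in the same infinite cluster, where $d$ is the graph distance.

Let $n=\lceil\xi\rceil$. By Eq. (19), it suffices to prove $\mathbb ET(0,x)\le Ce^{13\sqrt{\ln\xi}}$ for $|x|\le n$ and small $\varepsilon$. For bounded $n$ this follows from Eq. (20). For large $n$, take a torus of side $L=n^2$ whose variables agree with those of $\mathbb Z^3$ on $B=B_{\lfloor L/3\rfloor}$.

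By (A) and Eq. (18), with probability at least $1-CN^3e^{-h/2}$, all entries of $G_E^{\mathbb T}$ and all the corresponding $Y_{xwy}$ are at most $e^h$ in modulus. Each column $\varphi=G_E^{\mathbb T}(\cdot,y)$ then satisfies $|G^{\mathbb T}_E(x,w)||\varphi(w)|\le e^h|\varphi(x)|$. The series $G_{E+i\eta}=\sum_{j\ge0}(i\eta)^jG_E^{j+1}$ shows that $\varphi$ obeys Eq. (11), so $\ln|\varphi|$ is a weight. Since $(H-E)\varphi=\delta_y$, we have $|\varphi|\ge c$ at $y$ or at one of its neighbors. On the event of Lemma 6, it follows that

$$|G_E^{\mathbb T}(x,y)|\ge2e^{-K^9}\qquad(x,y\in B_{2n}). \tag{21}$$

We compare both $G^{\mathbb T}_E$ and the infinite-volume $G_{E+i\varepsilon}$ with $G^B$. Equations (4) and (5) and Lemma 1 give, for small $\varepsilon$,

$$\mathbb E|G_{E+i\varepsilon}(x,y)-G_E^{\mathbb T}(x,y)|^s\le CL^2e^{-cn/\ln n}\qquad(x,y\in B_{2n}).$$

Since $K^9=n^{o(1)}$, we conclude that $T\le K^9$ for all pairs in $B_{2n}$, outside an event of probability $e^{-ch}$. By Eq. (20) and Cauchy–Schwarz, that event contributes at most 1 to $\mathbb ET(0,x)$. Finally, $K^9=e^{9\sqrt{2\ln n}}\le Ce^{13\sqrt{\ln\xi}}$. ∎

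*Application to quantum percolation.*— We now apply the same network (3) to the percolation models. Let $p_c$ denote the classical threshold.

**Theorem 3.** Let $W>0$ and $p>p_c$, for bond or site percolation. Then Theorem 1, and hence Eqs. (7) and (8), hold for the eigenfunctions on the maximal cluster. Theorem 2 holds with the expectation conditioned on $0$ and $x$ belonging to the infinite cluster.

*Proof.* We use the following standard property of supercritical percolation [17]. For every $m\ge1$, with probability at least $1-Ce^{-cm}$, the cube $B_m$ meets the infinite cluster, and the configuration restricted to $B_{4m}$ has only one cluster of diameter at least $m$.

Take $m=b$. With probability at least $1-CNe^{-cb}$, every cube $B_b(x)\subset\mathbb T$ is then connected to $\partial B_{4b}(x)$, and uniqueness holds in every $B_{4b}(x)$. Call a cluster of $\mathbb T$ large if its diameter is at least $2b$. Every $B_b(x)$ meets a large cluster, and any two sites of large clusters in $B_{3b}(x)$ are connected inside $B_{4b}(x)$. There is therefore exactly one large cluster $\mathcal C$, and it is the maximal one.

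Let $\psi\not\equiv0$ be supported on $\mathcal C$ and satisfy Eq. (11). By Eq. (15), it has no zeros on $\mathcal C$. For each $x$ choose $x^*\in\mathcal C\cap B_b(x)$, with $x^*=x$ on $\mathcal C$, and put $F(x)=\ln|\psi(x^*)|$. We check that $F$ is a weight.

For neighbors $x,y$, the sites $x^*,y^*$ are joined by at most $(8b+1)^3$ bonds of $\mathcal C$. Equation (15) gives $|F(x)-F(y)|\le Ch^4$. The second condition in Eq. (14) has three cases.

- If $x,y\in\mathcal C$, it follows from Eq. (11).
- If $x,y$ lie in different clusters, then $G_z(x,y)=0$.
- If they lie in the same small cluster, then $|F(x)-F(y)|\le Ch^5$ and $|G_z(x,y)|\le e^{2h}$. This suffices because $D=h^6$.

Every pooling cube $B_b(x)$ contains $x^*$ and so carries mass at least $e^{2F(x)}$. Equation (17) follows as before, which proves the first assertion.

For the second, let $\hat x$ be the site of the infinite cluster nearest to $x$, with a translation-covariant rule for ties. It depends only on the hoppings. The percolation property above, used for all $m\ge n$, gives $\mathbb E\,d(\hat0,\hat x)^2\le Cn^6$ for $|x|\le n$.

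The weight just constructed gives Eq. (21) for pairs in $\mathcal C\cap B_{2n}$. Outside an event of probability $e^{-ch}$, this set contains $\hat0$ and $\hat x$. The proof of Theorem 2 therefore bounds $\mathbb ET(\hat0,\hat x)$ by the right side of Eq. (9), first for $|x|\le n$ and then, by Eq. (19), for all $x$. By the Harris inequality, $0$ and $x$ both lie in the infinite cluster with probability at least $c$. Conditioning on this event thus changes only the constants in the two bounds. ∎

For $p<p_c$, the maximal cluster has $O(\ln L)$ sites with high probability. Then $S=\infty$, and the network correctly reports localization. The condition $W>0$ cannot be dropped, because at $W=0$ the finitely supported molecular states have $S=\infty$. Theorem 3 shows that the weak potential used in Ref. [1] to lift their degeneracy has a stronger effect. At delocalized energies it spreads every such state over the whole maximal cluster, with amplitude at least $e^{-L^{o(1)}}$ at each site.

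*Summary and concluding remarks.*— We have proved that the minimum of the locally summed density of a single eigenfunction determines $1+L/\xi$ up to a factor $L^{o(1)}$. A fixed one-convolution network consequently converges to the phase diagrams of the 3D Anderson, bond percolation, and site percolation models. It needs neither training data nor the critical disorder. Whenever $\xi$ diverges as a power, the network measures the exponent, which is the same for the typical and average lengths. This answers, asymptotically, the two questions with which Ref. [1] closes.

Our theorems concern the network (3), not the trained network of Ref. [1]. They do not prove that a mobility edge exists or that $\xi$ obeys a power law, and they give no numerical value for the critical disorder or for $\nu$. The constants are far from optimal, and the bounds say nothing at $L=40$. It remains open whether the factor $e^{9\sqrt{\ln L}}$ can be replaced by $C\ln L$, as multifractal scaling suggests.

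For numerical work on the Anderson model, the transfer matrix method [18] remains the precise tool. The present method is unaffected by missing bonds, treats all energies of a sample at once, and has a proven error probability that decays faster than any power of $L$.
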